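\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\usepackage{palatino}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Corollary}[equation]{Corollary}
\newtheorem{Lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{Example}[equation]{Example}

\def\C{\mathbb{C}}
\def\PP{\mathbb{P}}
\def\Sph{\mathbb{S}}
\def\OO{\mathcal{O}}
\def\bS{\mathbf{S}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\subset}{\subseteq}

\title[Sharp exponents for polynomial division]{Sharp exponents in B\'ezout's identity and in the Brian\c{c}on--Skoda theorem for polynomials of several variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the size of the solutions of B\'ezout's identity $A_1R_1+\dots+A_qR_q=1$ for any number of polynomials in any number $n$ of variables. If the $A_i$ have degree at most $d$ and coefficients bounded by $1$, and if $\max_i|A_i|\ge\delta$ on $\C^n$, then there are solutions of degree at most $\mu(d-1)$ with coefficients $O(\delta^{-1-\mu(1-1/d)})$, where $\mu=\min(n,q-1)$. For an arbitrary ideal generated by $q$ polynomials of degree at most $d$, the same method lowers the Brian\c{c}on--Skoda exponent $\min(n,q)$ to any number greater than $\min(n,q)(1-1/d)$. We also estimate the right inverse of the Macaulay matrix. These results hold in a form adapted to unequal degrees, and all the exponents are optimal.
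\end{abstract}
\maketitle

\section{Introduction}

By Hilbert's Nullstellensatz, polynomials $A_1,\dots,A_q\in\C[z_1,\dots,z_n]$ without a common zero satisfy a B\'ezout identity
\begin{equation}\label{eq:bezout}
A_1R_1+\dots+A_qR_q=1
\end{equation}
with polynomials $R_j$. Write $|A(z)|:=\max_i|A_i(z)|$. Suppose that the $A_i$ have degree at most $d$, that their coefficients are bounded by $1$, and that $|A|\ge\delta>0$ on $\C^n$. How large must the $R_j$ be?

For two polynomials of one variable, Fricain, Hartmann, Ross and Timotin \cite{FHRT} obtained the bound $C\delta^{-2}$. They asked whether the best exponent is $2-1/d$ and whether a bound of this type holds for more than two polynomials. They also pointed out that the estimates available for the much harder problem in several variables do not involve a quantity like $\delta$. Our main result (Theorem~\ref{th:main}) solves the problem for all $n$ and $q$: the optimal bound is
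\[
C\delta^{-1-\mu(1-1/d)},\qquad \mu=\min(n,q-1),
\]
and it is achieved by solutions of the optimal degree $\mu(d-1)$. When the degrees are unequal, we find the optimal exponent for each $R_j$. Section~\ref{se:macaulay} contains the answers to both questions of \cite{FHRT} and a sharp estimate for the Macaulay matrix, which replaces the Sylvester matrix in several variables.

Behind this estimate is a new criterion for ideal membership. The Brian\c{c}on--Skoda theorem \cite{BS} says that a germ $f$ with $|f|\le C|A|^{\min(n,q)}$ belongs to the ideal of the $A_i$. In Theorem~\ref{th:BS} we show that a generator which is a polynomial of degree $d_i$ contributes only $1-1/d_i$ to this exponent, instead of $1$. For ideals generated by quadrics, the threshold is cut in half. No assumption is made on the zero set, and the worst case is $A_i=z_i^{d_i}$.

Much is known about the degrees of the solutions of \eqref{eq:bezout} \cite{Mac,Br,Kol88,Hic,And}, about their heights when the data are integral \cite{BY,KPS}, and about integral formulas for them \cite{AG}. The closest earlier result that we know is Skoda's $L^2$ division theorem \cite{Sko}. Used as in \cite{Br}, it gives the bound $C_\eps\delta^{-1-\mu-\eps}$ for every $\eps>0$. Together with the estimate for log canonical thresholds of de Fernex, Ein and Musta\c{t}\u{a} \cite{dFEM}, it also gives Theorem~\ref{th:BS} for forms of equal degree whose zero set has codimension $\min(n,q)$. In general, however, the integral in Skoda's theorem diverges under our hypothesis (Example~\ref{ex:skoda}).

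Our proofs use \v{C}ech cochains on a blow-up. This idea goes back to Lipman and Teissier \cite{LT}; see \cite[Section 9.6]{Laz} and \cite{MMRS} for later forms. The new ingredients are a family of fractional divisors, one for each set of generators, and a vanishing lemma for them which survives when the coefficients degenerate. The constants in our estimates do not depend on the coefficients of the $A_i$ or on $\delta$. They come from a compactness argument and are not explicit.

\section{Preliminaries and the main results}\label{se:prelim}

The norm $\|A\|$ of a polynomial is the largest modulus of its coefficients. A \emph{form} is a homogeneous polynomial in $z_0,\dots,z_n$, possibly zero, and $\Sph$ is the unit sphere of $\C^{n+1}$. Throughout, we fix $n\ge1$ and integers
\[
d_1\ge d_2\ge\dots\ge d_q\ge1,
\]
and we set
\[
\mu:=\min(n,q-1),\qquad \rho:=1+\sum_{i=1}^{\mu+1}(d_i-1),\qquad \theta:=1+\sum_{i=1}^{\mu}\Big(1-\frac1{d_i}\Big).
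\]
For $x\in[0,\infty)^q$ and $1\le j\le q$, define
\begin{equation}\label{eq:Theta}
\Theta_j(x):=x_j+\max\Big\{\sum_{i\in J}\Big(1-\frac1{d_i}\Big)x_i:\ J\subset\{1,\dots,q\}\setminus\{j\},\ |J|\le n\Big\}
\end{equation}
and $\theta_j:=\Theta_j(1,\dots,1)$. Note that
\begin{equation}\label{eq:maxima}
\max_j\theta_j=\theta_q=\theta\quad\mbox{and}\quad\max_j\Theta_j(d_1,\dots,d_q)=\rho.
\end{equation}

\begin{Theorem}\label{th:main}
Let $A_1,\dots,A_q\in\C[z_1,\dots,z_n]$ satisfy $\deg A_i\le d_i$, $\|A_i\|\le1$, and $|A|\ge\delta>0$ on $\C^n$. Then \eqref{eq:bezout} has a solution with
\[
\deg R_j\le\rho-d_j\quad\mbox{and}\quad\|R_j\|\le\frac{C}{\delta^{\theta_j}},\qquad 1\le j\le q,
\]
where $C$ depends only on $n$ and $d_1,\dots,d_q$.
\end{Theorem}

The number $\rho$ is Macaulay's degree bound \cite{Mac}, although here the $A_i$ may have common zeros at infinity. None of the exponents $\theta_j$ can be lowered, even if solutions of arbitrary degree are allowed (Example~\ref{ex:sharp}). In Section~\ref{se:final} we treat data that are bounded below only on a domain, and data that decay at infinity.

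\begin{Theorem}\label{th:BS}
Let $I$ be the ideal generated by $A_1,\dots,A_q\in\C[z_1,\dots,z_n]$, where $\deg A_i\le d_i$. Let $\ell\ge1$ be an integer and let
\[
s>\sigma:=\sum_{i=1}^{\min(n,q)}\Big(1-\frac1{d_i}\Big).
\]
If $f$ is holomorphic near $x\in\C^n$ and $|f|=O(|A|^{s+\ell-1})$ near $x$, then the germ of $f$ belongs to $I^\ell\OO_{\C^n,x}$. Moreover, with the bar denoting integral closure in $\C[z_1,\dots,z_n]$,
\[
\overline{I^{\lfloor\sigma\rfloor+\ell}}\subset I^\ell .
\]
\end{Theorem}

Theorem~\ref{th:main} is a special case of the following division theorem.

\begin{Theorem}\label{th:division}
Let $k\ge\rho$ be an integer, and let $w_1,\dots,w_q\ge0$ be rational numbers with $\Theta_j(w)\le1$ for all $j$. There is a constant $C$, depending only on $n$, $d_1,\dots,d_q$, $k$ and $w$, with the following property. Let $F_1,\dots,F_q,P$ be forms of degrees $d_1,\dots,d_q,k$ and of norm at most $1$, and let $0<\delta\le1$. Suppose that
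\begin{equation}\label{eq:hyp}
\mbox{for each $z\in\Sph$ there is an $i$ with }|F_i(z)|\ge\delta|P(z)|^{w_i}
\end{equation}
(where $0^0=1$). Then $P=\sum_jF_jR_j$ for forms $R_j$ of degree $k-d_j$ with $\|R_j\|\le C\delta^{-\theta_j}$.
\end{Theorem}

For instance, the choice $\delta=1$ and $w_i=1/\theta$ gives a Brian\c{c}on--Skoda theorem that is uniform in the coefficients: if $|P|\le|F|^\theta$ on $\Sph$, then $P=\sum_j F_jR_j$ with $\|R_j\|\le C$.

\section{A vanishing lemma}\label{se:vanishing}

Varieties are complex and irreducible, and sheaves are algebraic unless stated otherwise. Divisors have rational coefficients. Inequalities, maxima, minima and roundings of divisors are taken coefficient by coefficient, and $\sim$ denotes $\mathbb{Q}$-linear equivalence. A divisor is \emph{semiample} if some positive multiple of it is integral and base point free. We abbreviate ``simple normal crossings'' to snc.

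Let $T$ be either a point or a smooth affine curve, let $\Lambda$ be its coordinate ring, and put $X=\PP^n\times T$. A \emph{model} is a smooth variety $Y$ with a projective birational morphism $\pi:Y\to X$. We write $H$ for the pullback to $Y$ of a hyperplane of $\PP^n$. The fibers of $Y\to T$ have dimension $n$, so coherent sheaves on $Y$ have no cohomology in degrees greater than $n$.

\begin{Lemma}\label{le:order}
Given finitely many divisors on $X$, there is a model on which their pullbacks are supported in one snc divisor and, near each point, are totally ordered by $\le$. If $B_i$, $i\in S$, are among these pullbacks and $B_i\sim H$ for all $i\in S$, then $\max_{i\in S}B_i-H$ is semiample.
\end{Lemma}

\begin{proof}
Multiply the divisors by a common positive integer and add a common divisor, so that they become integral and effective. For each pair $\Delta,\Delta'$ of the resulting divisors, consider the ideal $\OO_X(-\Delta)+\OO_X(-\Delta')$. By Hironaka's theorem there is a model on which all these ideals become locally principal and the snc condition holds. In a local ring, a principal ideal with two given generators is generated by one of them. This proves the first assertion.

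The effective divisors $\max_{i\in S}B_i-B_j$, $j\in S$, are all equivalent to $\max_{i\in S}B_i-H$. By the first assertion, their supports have no common point.
\end{proof}

We need three classical theorems. Let $L$ be a divisor on a model $Y$ whose fractional part has snc support, and consider the finitely generated $\Lambda$-modules
\[
M^i(L):=H^i\big(Y,\omega_{Y/T}(\lceil L\rceil)\big).
\]
\begin{enumerate}
\item[(a)] \emph{Kawamata--Viehweg vanishing} \cite[Theorem 1-2-3]{KMM}. If $L$ is nef and big over $T$, then $M^i(L)=0$ for $i>0$. This applies when $L-\eps H$ is semiample for some rational $\eps>0$.
\item[(b)] \emph{Koll\'ar's torsion-freeness theorem} \cite{Kol86}, in the form of \cite[Theorem 6.3]{Fuj} with boundary $\lceil L\rceil-L$. If $L$ is semiample, then every $M^i(L)$ is torsion-free, and hence projective, over $\Lambda$.
\item[(c)] \emph{Duality} \cite{Har} for $Y\to T$. Since $\Lambda$ has global dimension at most one, there is for each $p$ an exact sequence
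\[
0\to\operatorname{Ext}^1_\Lambda(M^{n-p+1}(L),\Lambda)\to H^p(Y,-\lceil L\rceil)\to\operatorname{Hom}_\Lambda(M^{n-p}(L),\Lambda)\to0.
\]
\end{enumerate}
The next lemma is where the degrees enter. The idea of exploiting the degrees of equations by applying (a) on a blow-up is familiar from \cite{BEL}.

\begin{Lemma}\label{le:vanishing}
Let $E\ge0$ be a divisor with snc support on a model $Y$, and suppose that $aH-E$ is semiample for a rational number $a$. Let $p\ge1$ be an integer. Assume that $a<p+1$ if $T$ is a point, and that $a\le p$ if $T$ is a curve. Then:
\begin{enumerate}
\item[(i)] $H^p(Y,\lfloor E\rfloor+mH)=0$ for all integers $m\ge-p$.
\item[(ii)] If $h\ne0$ is a form of positive degree with coefficients in $\Lambda$, and $Y_h\subset Y$ is the open set where $h\neq0$, then $H^p(Y_h,\lfloor E\rfloor+mH)=0$ for all integers $m$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i): We use induction on $n$, allowing $n=0$. If $n<p$, there is nothing to prove. Suppose that $n\ge p$, and let $Y'\subset Y$ be the inverse image of a general hyperplane of $\PP^n$. By Bertini's theorem, $Y'$ is smooth and transverse to all the strata of the support of $E$. No component of $Y'$ lies in the exceptional locus of $\pi$. Thus $Y'$ is a model of $\PP^{n-1}\times T$, the divisor $E'=E|_{Y'}$ satisfies our hypotheses, and $\lfloor E'\rfloor=\lfloor E\rfloor|_{Y'}$. In the exact sequence
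\[
H^p(Y,\lfloor E\rfloor+(m-1)H)\to H^p(Y,\lfloor E\rfloor+mH)\to H^p(Y',\lfloor E'\rfloor+mH),
\]
the last term vanishes for $m\ge-p$, by induction. It is therefore enough to prove that $H^p(Y,\lfloor E\rfloor+mH)=0$ for one of the two values $m=-p-1$ and $m=-p$. Observe that $\lfloor E\rfloor+mH=-\lceil L\rceil$ with $L=-mH-E$.

If $n>p$, take $m=-p-1$. Then $L=(aH-E)+(p+1-a)H$, so $M^{n-p}(L)=M^{n-p+1}(L)=0$ by (a). Now apply (c).

If $n=p$, take $m=-p$. Since $E\ge0$ and $\pi_*\omega_Y=\omega_X$,
\[
M^0(L)\subset H^0(Y,\omega_{Y/T}(nH))=H^0(X,\OO(-1))=0.
\]
The $\operatorname{Ext}$ term in (c) is zero when $T$ is a point. When $T$ is a curve, $L=(aH-E)+(p-a)H$ is semiample, and that term is zero by (b).

(ii): This group is the direct limit of $H^p(Y,\lfloor E\rfloor+(m+r\deg h)H)$, as $r\to\infty$, under multiplication by $h$.
\end{proof}

\section{The \v{C}ech cochain method}\label{se:cech}

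Fix $\ell\ge1$. A \emph{cell} is a tuple $\bS=(S_1,\dots,S_\ell)$ of nonempty subsets of $\{1,\dots,q\}$ with $\max S_r\le\min S_{r+1}$ for $r<\ell$. Its \emph{dimension} is
\[
\dim\bS:=\sum_{r=1}^\ell(|S_r|-1).
\]
We write $\bS'\subset\bS$ if $S'_r\subset S_r$ for all $r$. Given sets $U_1,\dots,U_q$, we let $U_\bS$ be the intersection of the $U_i$ with $i\in S_1\cup\dots\cup S_\ell$. The case $\ell>1$ is needed only for the powers of $I$ in Theorem~\ref{th:BS}. For $\ell=1$, a cell is just a nonempty set of indices.

\begin{Lemma}\label{le:cech}
Let $W$ be a smooth variety on which coherent sheaves have no cohomology in degrees greater than $\nu$, where $\nu\ge0$. Let $U_1,\dots,U_q$ be Zariski open sets covering $W$, and let $P\neq0$ be a section of a line bundle $\mathcal L$ on $W$. Suppose that a divisor $Z_\bS$ is given for each cell of dimension at most $\nu$, and that:
\begin{enumerate}
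\item[(i)] $Z_{\bS'}\le Z_\bS$ whenever $\bS'\subset\bS$;
\item[(ii)] $Z_\bS\le\dv P$ on $U_\bS$;
\item[(iii)] $H^p(W,\mathcal L(\lfloor-Z_\bS\rfloor))=0$ whenever $p=\dim\bS\ge1$.
\end{enumerate}
Then $P=\sum_{\dim\bS=0}P_\bS$, where each $P_\bS$ is zero or a rational section of $\mathcal L$ with $\dv P_\bS\ge Z_\bS$.
\end{Lemma}

\begin{proof}
For a cell of dimension greater than $\nu$, define $Z_\bS$ to be the maximum of the $Z_{\bS'}$ with $\bS'\subset\bS$ and $\dim\bS'\le\nu$. Then (i), (ii) and (iii) hold for all cells. The sheaf $\mathcal I_\bS:=\mathcal L(\lfloor-Z_\bS\rfloor)$ consists of the rational sections of $\mathcal L$ whose divisor is at least $Z_\bS$.

Let $(C_\bullet,\partial)$ be the oriented chain complex of the simplex with vertices $e_1,\dots,e_q$. It has the basis $e_S=e_{i_0}\wedge\dots\wedge e_{i_p}$, where $S=\{i_0<\dots<i_p\}$. In $C_\bullet^{\otimes\ell}$, the boundary of $e_\bS:=e_{S_1}\otimes\dots\otimes e_{S_\ell}$ is a signed sum of elements $e_{\bS'}$ with $\bS'\subset\bS$. By (i), the sheaves
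\[
\mathcal K_p:=\bigoplus_{\dim\bS=p}\mathcal I_\bS\,e_\bS,\qquad p\ge0,
\]
form a complex under $\partial$. By (iii), $H^p(W,\mathcal K_p)=0$ for $p\ge1$.

Let $\Delta:C_\bullet\to C_\bullet^{\otimes\ell}$ be the iterated Alexander--Whitney chain map. It sends $e_S$ to the sum of the $e_\bS$ with $\bigcup_r S_r=S$ and $\max S_r=\min S_{r+1}$ for all $r<\ell$, and it is the identity when $\ell=1$. Choose a finite affine open cover $(W_\alpha)$ of $W$ with $W_\alpha\subset U_{i(\alpha)}$, and let $\check d$ be its \v{C}ech differential. By (ii),
\[
c^p_{\alpha_0\dots\alpha_p}:=P\,\Delta(e_{i(\alpha_0)}\wedge\dots\wedge e_{i(\alpha_p)})
\]
is a $p$-cochain with values in $\mathcal K_p$. Since $\Delta$ is a chain map, $\check dc^p=\partial c^{p+1}$. Also $c^p=0$ for $p\ge q$.

Put $b^p=0$ for $p\ge q$. For $p=q-1,\dots,1$, we choose successively a $(p-1)$-cochain $b^p$ with values in $\mathcal K_p$ such that $\check db^p=c^p-\partial b^{p+1}$. This is possible because $H^p(W,\mathcal K_p)=0$ and
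\[
\check d(c^p-\partial b^{p+1})=\partial c^{p+1}-\partial(c^{p+1}-\partial b^{p+2})=0.
\]
The same computation for $p=0$ shows that $c^0-\partial b^1$ is a global section $\sum P_\bS e_\bS$ of $\mathcal K_0$. On each $W_\alpha$, the coefficients of $c^0$ add up to $P$, and those of $\partial b^1$ add up to $0$. Hence $\sum P_\bS=P$.
\end{proof}

\section{The sharp Brian\c{c}on--Skoda exponent}\label{se:BS}

\begin{proof}[Proof of Theorem~\ref{th:BS}]
Discarding generators that are zero does not increase $\sigma$, and the case $I=0$ is trivial. So assume that all the $A_i$ are nonzero. After decreasing $s$, we may assume that $\eps:=s-\sigma$ is rational and $0<\eps\le1$.

Take $T$ to be a point, and let $F_i$ be the homogenization of $A_i$ in degree $d_i$. Denote by $D_i$ the pullback of $\dv F_i$ to a model, and put $B_i:=D_i/d_i$, so that $B_i\sim H$. Choose the model $Y$ by Lemma~\ref{le:order}, applied to the $D_i$ and the $B_i$. We work on $W:=Y_{z_0}=\pi^{-1}(\C^n)$. The fibers of $\pi$ have dimension at most $n-1$, so we may take $\nu=n-1$ in Lemma~\ref{le:cech}.

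Let $D:=\min_iD_i$, and let $U_i$ be the complement in $W$ of the support of $D_i-D$. These sets cover $W$, because the $D_i$ are totally ordered near each point. We claim that every nonzero polynomial $f$ with
\begin{equation}\label{eq:order}
\dv(f\circ\pi)\ge(s+\ell-1)D\quad\mbox{on }W
\end{equation}
belongs to $I^\ell$.

Put $\eps_1=\dots=\eps_{\ell-1}=1$ and $\eps_\ell=\eps$. For a cell of dimension $p\le n-1$, define
\[
Z_\bS:=\sum_{r=1}^\ell\Big(\sum_{i\in S_r}(d_i-1)B_i+\eps_r\max_{i\in S_r}B_i\Big).
\]
We check the hypotheses of Lemma~\ref{le:cech} with $\mathcal L=\OO_W$ and $P=f\circ\pi$. Condition (i) holds since the $B_i$ are effective.

On $U_\bS$ we have $B_i=D/d_i$ for every index $i$ occurring in $\bS$. The degrees are nonincreasing, so $\max_{i\in S_r}B_i=D/d_{j_r}$ there, where $j_r=\max S_r$. The sets
\[
S_1\setminus\{j_1\},\ \dots,\ S_{\ell-1}\setminus\{j_{\ell-1}\},\ S_\ell
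\]
are disjoint, and their union $J$ has $p+1\le n$ elements. Therefore, on $U_\bS$,
\[
Z_\bS=\Big(\ell-1+\sum_{i\in J}\Big(1-\frac1{d_i}\Big)+\frac{\eps}{d_{j_\ell}}\Big)D\le(s+\ell-1)D,
\]
which gives (ii).

For (iii), write $-Z_\bS=E-\sum_r\sum_{i\in S_r}D_i$, where
\[
E=\sum_{r=1}^\ell\Big(\sum_{i\in S_r}B_i-\eps_r\max_{i\in S_r}B_i\Big)\ge0.
\]
By Lemma~\ref{le:order}, the divisor
\[
(p+1-\eps)H-E\sim\sum_{r=1}^\ell\eps_r\Big(\max_{i\in S_r}B_i-H\Big)
\]
is semiample on $Y$. The $D_i$ are principal on $W$, so (iii) follows from Lemma~\ref{le:vanishing}(ii).

Lemma~\ref{le:cech} now expresses $f$ as a sum of terms $A_{j_1}\cdots A_{j_\ell}\,g$, where $g$ is a rational function with $\dv(g\circ\pi)\ge-(1-\eps)B_{j_\ell}$ on $W$. An irreducible factor of $A_{j_\ell}$ has multiplicity at most $d_{j_\ell}$. Hence the order of $g$ along any irreducible hypersurface of $\C^n$ is an integer greater than $-1$, and $g$ is a polynomial. This proves the claim.

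On $W$, the function $|A\circ\pi|$ is locally comparable to the modulus of an equation of $D$. Thus a germ $f$ as in the theorem belongs to the analytic direct image of $\OO_W(-\lceil(s+\ell-1)D\rceil)$. Proper direct images commute with analytification \cite[XII, Th\'eor\`eme 4.2]{SGA}, so this sheaf is generated by the polynomials satisfying \eqref{eq:order}. The first assertion follows. For the second, take $s=\lfloor\sigma\rfloor+1$ and note that the nonzero elements of $\overline{I^{s+\ell-1}}$ satisfy \eqref{eq:order}.
\end{proof}

\section{Finding convenient divisors}\label{se:family}

To obtain estimates, we let the coefficients of the data depend on a parameter. In this section $T$ is a smooth affine curve, $o\in T$, and $t\in\Lambda$ has a simple zero at $o$. We use $t$ as a holomorphic coordinate near $o$. To \emph{shrink} $T$ is to replace it by a smaller affine neighborhood of $o$.

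\begin{Lemma}\label{le:family}
Let $k$ and $w$ be as in Theorem~\ref{th:division}, let $e\ge0$ be an integer, and let $c>0$. Let $F_1,\dots,F_q,P$ be forms of degrees $d_1,\dots,d_q,k$ with coefficients in $\Lambda$. Suppose that for every sufficiently small real $t>0$ and every $z\in\Sph$ there is an $i$ with
\begin{equation}\label{eq:arc}
|F_i(t,z)|\ge c\,t^e|P(t,z)|^{w_i}.
\end{equation}
Then, after shrinking $T$, there are forms $G_j$ of degree $k-d_j$ with coefficients in $\Lambda$ such that
\[
P=\sum_{j=1}^q t^{-\lfloor e\theta_j\rfloor}F_jG_j.
\]
\end{Lemma}

\begin{proof}
We may assume that $P\ne0$ and that $o$ is the only zero of $t$. We will use \eqref{eq:arc} only at points where $P\neq0$, so we may discard the $F_i$ that are identically zero. This increases neither $\rho$ nor any $\Theta_j$.

Let $D_i$, $D_0$ and $V$ denote the pullbacks to a model of the divisors of $F_i$, $P$ and $t^e$. They are effective, $D_i\sim d_iH$, and $V\sim0$. By Lemma~\ref{le:order}, choose $Y$ so that the zero set $\Sigma$ of $tPF_1\cdots F_q$ in $Y$ is an snc divisor, and so that the divisors
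\[
B_i:=\frac{D_i-V}{d_i}\quad\mbox{and}\quad N_i:=D_i-V-w_iD_0,\qquad 1\le i\le q,
\]
are totally ordered near each point. The image in $T$ of a component of $\Sigma$ is either a point or all of $T$. After shrinking $T$, we may therefore assume that each component meets the fiber over $o$.

\emph{Step 1: the cover.} We claim that $\min_iN_i\le0$. Let $\Gamma$ be a component of $\Sigma$, and pick a point of $\Gamma$ lying over $o$. There are holomorphic coordinates $y_1,\dots,y_{n+1}$ centered at this point in which $\Gamma=\{y_1=0\}$ and $\Sigma\subset\{y_1\cdots y_{n+1}=0\}$. The function $t$ is a unit times a nonconstant monomial. By absorbing a root of the unit into one coordinate, we may suppose that $t$ equals that monomial.

Fix small positive values of $y_2,\dots,y_{n+1}$, and let $y_1\to0$ through positive values. Along this path $t$ is small, real and positive, so \eqref{eq:arc} applies. The quantities $|F_i|$, $|P|$ (evaluated at representatives in $\Sph$) and $t^e$ are comparable to powers of $y_1$. The exponents are the coefficients of $\Gamma$ in $D_i$, $D_0$ and $V$. Some index $i$ satisfies \eqref{eq:arc} along a sequence $y_1\to0$, and for that index the coefficient of $\Gamma$ in $N_i$ is at most $0$. This proves the claim.

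Let $U_i$ be the complement of the support of $\max(N_i,0)$. Near each point, one of the $N_i$ equals their minimum. Hence the $U_i$ cover $Y$.

\emph{Step 2: the divisors.} For a set $S$ of indices with $1\le|S|\le n+1$, let
\[
\lambda_S:=\max\Big\{\sum_{i\in S'}\Big(1-\frac1{d_i}\Big):\ S\subset S'\subset\{1,\dots,q\},\ |S'|\le n+1\Big\}
\]
and
\[
Z_S:=\sum_{i\in S}\Big(1-\frac1{d_i}\Big)D_i+\max_{i\in S}B_i-\lambda_SV.
\]
We apply Lemma~\ref{le:cech} with $W=Y$, $\nu=n$, $\ell=1$ and $\mathcal L=\OO_Y(kH)$. Condition (i) holds because $\lambda_S$ does not increase when $S$ grows.

On $U_S$ we have $D_i\le V+w_iD_0$ for all $i\in S$. Let $j\in S$ maximize $w_j/d_j$. Since $\lambda_S\ge\sum_{i\in S}(1-1/d_i)$, we obtain
\[
Z_S\le\Big(\sum_{i\in S}\Big(1-\frac1{d_i}\Big)w_i+\frac{w_j}{d_j}\Big)D_0\le\Theta_j(w)D_0\le D_0\quad\mbox{on }U_S.
\]
This is (ii).

For (iii), let $p=|S|-1\ge1$ and put
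\[
E:=\sum_{i\in S}D_i-Z_S=\sum_{i\in S}\frac{D_i}{d_i}-\max_{i\in S}B_i+\lambda_SV\ge0.
\]
Then $pH-E\sim\max_{i\in S}B_i-H$, which is semiample by Lemma~\ref{le:order}. Moreover,
\[
\mathcal L(\lfloor-Z_S\rfloor)\cong\OO_Y(\lfloor E\rfloor+mH),\qquad m=k-\sum_{i\in S}d_i.
\]
Since $k\ge\rho\ge1+\sum_{i\in S}(d_i-1)$, we have $m\ge-p$. So (iii) follows from Lemma~\ref{le:vanishing}(i).

\emph{Step 3: division.} We have $\lambda_{\{j\}}+1/d_j=\theta_j$, and thus $Z_{\{j\}}=D_j-\theta_jV$. By Lemma~\ref{le:cech}, $P=\sum_jF_jR_j$, where $R_j$ is zero or a rational section of $\OO_Y((k-d_j)H)$ with $\dv R_j\ge-\theta_jV$. Viewed on $X$, the section $R_j$ can have a pole only along $\PP^n\times\{o\}$, and the order of this pole is at most $\lfloor e\theta_j\rfloor$. Hence $G_j:=t^{\lfloor e\theta_j\rfloor}R_j$ is a global section of $\OO_X(k-d_j)$, that is, a form with coefficients in $\Lambda$.
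\end{proof}

\section{Proof of the main result}\label{se:main}

We use the Nash curve selection lemma \cite[Proposition 8.1.13]{BCR}: if $\xi$ is in the closure of a semialgebraic set $\mathcal B\subset\mathbb R^N$, then there is a real analytic map $\gamma:(-1,1)\to\mathbb R^N$, with coordinates algebraic over $\mathbb R(t)$, such that $\gamma(0)=\xi$ and $\gamma(t)\in\mathcal B$ for $0<t<1$.

\begin{proof}[Proof of Theorem~\ref{th:division}]
Let $\mathcal B$ be the set of all $(F_1,\dots,F_q,P,\delta,u)$ such that $0<u\le1$, the hypotheses of the theorem hold, and there are no forms $R_j$ of degree $k-d_j$ with
\[
P=\sum_jF_jR_j\quad\mbox{and}\quad u\,\delta^{\theta_j}\|R_j\|\le1\ \mbox{ for all }j.
\]
This set is bounded. Since the $w_i$ and $\theta_j$ are rational, it is semialgebraic, by the Tarski--Seidenberg theorem. If the theorem is false, the closure of $\mathcal B$ contains a point with $u=0$. Choose an arc $\gamma$ through that point as above.

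Along $\gamma$, the complex coefficients of the $F_i$ and of $P$ are convergent power series in $t$ that are algebraic over $\C(t)$. Together with $t$, they generate the function field of a smooth projective curve. The order of vanishing at $t=0$ determines a point $o$ of this curve, and $t$ is a local coordinate at $o$. The coefficients are regular on an affine neighborhood $T$ of $o$, and their Taylor series in $t$ are the given ones.

The analytic function $\delta(t)$ is positive for $t>0$, so it is comparable to $t^e$ as $t\to0^+$, for some integer $e\ge0$. Thus \eqref{eq:hyp} implies \eqref{eq:arc}. For small $t>0$, Lemma~\ref{le:family} provides solutions
\[
R_j(t)=t^{-\lfloor e\theta_j\rfloor}G_j(t)
\]
for which $\delta(t)^{\theta_j}\|R_j(t)\|$ stays bounded. As $u(t)\to0$, this contradicts $\gamma(t)\in\mathcal B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Note that $\delta\le|A(0)|\le1$. Let $F_i$ be the homogenization of $A_i$ in degree $d_i$, and take
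\[
k=\rho,\qquad P=z_0^\rho,\qquad w_i=d_i/\rho.
\]
By \eqref{eq:maxima}, $\Theta_j(w)\le1$ for all $j$. At each point of $\Sph$ there is an $i$ with $|F_i|\ge\delta|z_0|^{d_i}=\delta|P|^{w_i}$. Apply Theorem~\ref{th:division} and set $z_0=1$.
\end{proof}

\section{The Macaulay matrix and the case of one variable}\label{se:macaulay}

Let $F_1,\dots,F_q$ be forms of degrees $d_1,\dots,d_q$. The \emph{Macaulay matrix} $\mathfrak M_k(F)$ represents, in the monomial bases, the map $(R_j)\mapsto\sum_jF_jR_j$ from tuples of forms of degrees $k-d_j$ to forms of degree $k$. For $n=1$, $q=2$ and $k=\rho$, it is the Sylvester matrix. Put $\delta(F):=\min_{\Sph}|F|$.

\begin{Corollary}\label{co:macaulay}
Let $q>n$ and $k\ge\rho$. If $\|F_i\|\le1$ for all $i$ and $\delta(F)>0$, then $\mathfrak M_k(F)$ has a right inverse of norm at most
\[
C\,\delta(F)^{-(n+1)+\frac1{d_1}+\dots+\frac1{d_n}},
\]
where $C$ depends only on $n$, $k$ and $d_1,\dots,d_q$.
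\end{Corollary}

\begin{proof}
Evaluation at $(1,0,\dots,0)$ shows that $\delta(F)\le1$. Apply Theorem~\ref{th:division}, with $w=0$, to each monomial $P$ of degree $k$.
\end{proof}

We now answer the two questions of \cite{FHRT}. For nonconstant polynomials $A_1,\dots,A_q\in\C[z]$, they are posed in terms of
\[
\delta_0:=\min\Big\{\sum_{i=1}^q|A_i(z)|:\ A_1(z)\cdots A_q(z)=0\Big\}.
\]

\begin{Corollary}
Let $d=\max_i\deg A_i$ and suppose that $\delta_0>0$. There is a constant $C$, depending only on $d$, such that the following hold.
\begin{enumerate}
\item[(i)] If $q=2$, $\deg A_1=N$, $\deg A_2=K$ and $\|A_1\|,\|A_2\|\le1$, then the unique solution of \eqref{eq:bezout} with $\deg R_1<K$ and $\deg R_2<N$ satisfies
\[
\|R_1\|\le C\delta_0^{-2+1/K}\quad\mbox{and}\quad\|R_2\|\le C\delta_0^{-2+1/N}.
\]
\item[(ii)] If $q$ is arbitrary and $\sum_i\|A_i\|\le1$, then \eqref{eq:bezout} has a solution with $\deg R_j<d$ and $\|R_j\|\le C\delta_0^{-2+1/d}$ for all $j$.
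\end{enumerate}
\end{Corollary}

\begin{proof}
Given $z\in\C$, let $\zeta$ be a zero of $A_1\cdots A_q$ nearest to $z$. Every zero $\alpha$ of this product satisfies $|\zeta-\alpha|\le2|z-\alpha|$, so $|A_i(\zeta)|\le2^d|A_i(z)|$. Hence $\sum_i|A_i|\ge2^{-d}\delta_0$ on $\C$. Now (i) is a case of Theorem~\ref{th:main}.

For (ii), we must remove the dependence on $q$. In the compact set $\mathcal Z=\{\sum_ic_iA_i:|c_i|\le1\}$, choose a basis $Q_1,\dots,Q_m$ of the span of the $A_i$ whose determinant, with respect to a fixed basis, has maximal modulus. Then $m\le d+1$ and $\|Q_r\|\le1$. By Cramer's rule, each element of $\mathcal Z$ is a combination of the $Q_r$ with coefficients of modulus at most $1$. Therefore $\sum_r|Q_r|\ge\sum_i|A_i|$ on $\C$. Apply Theorem~\ref{th:main} to the $Q_r$, with all degrees taken to be $d$, and express each $Q_r$ through the $A_i$.
\end{proof}

\section{Examples}

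The first two examples show that our exponents are optimal. The third compares Theorem~\ref{th:BS} with Skoda's criterion.

\begin{Example}\label{ex:sharp}
Let $q\ge2$ and fix $j$. Let $J$ consist of the first $\mu$ indices other than $j$, and denote $\mu$ of the variables by $x_i$, $i\in J$. For $0<\eta<1$, put $a_i=\eta^{1/d_i}$ and
\[
A_i=x_i^{d_i}\quad(i\in J),\qquad A_j=\eta\Big(1-\sum_{i\in J}\frac{x_i}{a_i}\Big).
\]
Let the remaining $A_i$ be zero. All the norms are at most $1$. If $|x_i|\le a_i/(2\mu)$ for all $i\in J$, then $|A_j|\ge\eta/2$. It follows that $|A|\ge(2\mu)^{-d_1}\eta$ on $\C^n$.

Any solution of \eqref{eq:bezout}, even in formal power series, satisfies
\[
R_j\equiv\frac1\eta\sum_{r\ge0}\Big(\sum_{i\in J}\frac{x_i}{a_i}\Big)^r\pmod{x_i^{d_i},\ i\in J}.
\]
So the coefficient of $\prod_{i\in J}x_i^{d_i-1}$ in $R_j$ is at least
\[
\eta^{-1}\prod_{i\in J}a_i^{1-d_i}=\eta^{-\theta_j}.
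\]
Thus $\theta_j$ is optimal in Theorem~\ref{th:main}. For $j\le\mu+1$ this monomial has degree $\rho-d_j$, so $\rho$ is optimal as well.

Now let $q>n$ and $j=q$, and homogenize each $A_i$ in degree $d_i$. At a point of $\Sph$ with $|x_i|\le a_i/(4n)$ for all $i\in J$, we have $|z_0|\ge1/2$ and $|F_q|\ge2^{-d_q-1}\eta$. Hence $\delta(F)\ge(4n)^{-d_1}\eta$. The right-hand side $P=z_0^k$ shows that the exponent in Corollary~\ref{co:macaulay} is optimal for every $k\ge\rho$.
\end{Example}

\begin{Example}
Let $m=\min(n,q)$. Take $A_i=z_i^{d_i}$ for $i\le m$ and $A_i=0$ otherwise. The monomial
\[
f=z_1^{(\ell-1)d_1}\prod_{i=1}^mz_i^{d_i-1}
\]
satisfies $|f|\le|A|^{\sigma+\ell-1}$, but it does not belong to $I^\ell\OO_{\C^n,0}$. So Theorem~\ref{th:BS} fails for $s=\sigma$, for every choice of $n$, $\ell$ and the degrees.
\end{Example}

\begin{Example}\label{ex:skoda}
Let $q=n\ge2$, $d\ge3$, $A_i=z_1^{d-1}z_i$ and $f=z_1^{n(d-1)-1}z_2^n$. Near the origin, $|f|\le|A|^s$ with $s=n-1/(d-1)>\sigma$. However, $|f|^2|A|^{-2n}$ is comparable to $|z_1|^{-2}$ near a general point of $\{z_1=0\}$. The integrability hypothesis of Skoda's theorem therefore does not follow from the hypothesis of Theorem~\ref{th:BS}.
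\end{Example}

\section{Final remarks}\label{se:final}

\subsection{An extension to corona data}
In the corona problem, the lower bound on $|A|$ is assumed only on a domain. The same exponents then hold on its compact subsets. To prove this we use a theorem of Aschenbrenner \cite[Section 4]{Asch}: there is a number $\beta=\beta(n,d)$ such that, for any discrete valuation ring $\mathcal V$, the solutions in $\mathcal V[z_1,\dots,z_n]$ of a homogeneous linear equation with coefficients of degree at most $d$ are generated by solutions of degree at most $\beta$.

\begin{Theorem}
Let $\Omega\subset\C^n$ be a pseudoconvex domain and let $K\subset\Omega$ be compact. Suppose that $\deg A_i\le d_i$, $\|A_i\|\le1$ and $|A|\ge\delta$ on $\Omega$, where $0<\delta\le1$. Then there are functions $g_j$, holomorphic near $K$, with
\[
\sum_jA_jg_j=1\quad\mbox{and}\quad\sup_K|g_j|\le C\delta^{-\theta_j},
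\]
where $C$ depends only on $\Omega$, $K$ and $d_1,\dots,d_q$.
\end{Theorem}

\begin{proof}
Fix $x\in\Omega$. We first find polynomials $Q$ and $R_j$ of degree at most $\beta=\beta(n,d_1)$ such that
\begin{equation}\label{eq:local}
\sum_jA_jR_j=Q,\qquad Q(x)=1,\qquad\|Q\|\le C_x,\qquad\|R_j\|\le C_x\delta^{-\theta_j},
\end{equation}
with $C_x$ independent of $A$ and $\delta$. For this we use the hypothesis only on a fixed ball around $x$, where it is a semialgebraic condition. By the argument of Section~\ref{se:main}, it suffices to obtain \eqref{eq:local} for small $t>0$ when the coefficients are regular functions on a curve $T$ and $\delta$ is comparable to $t^e$.

Homogenize, and follow the proof of Lemma~\ref{le:family} with $P=z_0^\rho$ and $w=0$. Step 1 gives $\min_iN_i\le0$ along each component of $\Sigma$ that meets $\pi^{-1}(x,o)$. The images of the other components form a closed subset of $X$ which misses $(x,o)$. Choose a form $h$ of positive degree, with coefficients in $\Lambda$, that vanishes on this subset but not at $(x,o)$. The $U_i$ then cover $Y_h$. Since $Y_h$ is projective over an affine variety, with fibers of dimension at most $n$, we may still take $\nu=n$. Steps 2 and 3 apply on $Y_h$, with part (ii) of Lemma~\ref{le:vanishing} in place of part (i). After clearing a power of $h$ and setting $z_0=1$, we get
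\[
Q=\sum_jt^{-\lfloor e\theta_j\rfloor}A_jG_j,\qquad Q,G_j\in\OO_{T,o}[z_1,\dots,z_n],\qquad Q(x,o)\ne0.
\]
Multiplied by a power of $t$, this is a homogeneous linear equation for $(Q,G_1,\dots,G_q)$ over $\OO_{T,o}[z_1,\dots,z_n]$. At least one of its generating solutions of degree at most $\beta$ also has $Q(x,o)\ne0$. Dividing that solution by the unit $Q(x)\in\OO_{T,o}$ gives \eqref{eq:local} along the arc.

Now choose a pseudoconvex domain $\Omega'$ with $K\subset\Omega'\Subset\Omega$. In \eqref{eq:local}, $|Q|\ge1/2$ on a ball around $x$ whose radius is independent of $A$ and $\delta$. Cover $\overline{\Omega'}$ by finitely many of these balls, and let $Q_r$ and $R_{j,r}$ be the corresponding polynomials. The function $\max_r|Q_r|$ is bounded above and below on $\Omega'$, independently of $A$ and $\delta$. Skoda's theorem \cite{Sko} thus gives holomorphic functions $h_r$ on $\Omega'$ with $\sum_rQ_rh_r=1$ and with uniformly bounded $L^2$ norms. They are uniformly bounded on $K$, and we take $g_j=\sum_rh_rR_{j,r}$.
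\end{proof}

\subsection{Decay at infinity}
In several variables, polynomials without common zeros need not be bounded below, as $z_1$ and $1-z_1z_2$ show. By the Nullstellensatz, however, they always satisfy
\[
|A(z)|\ge\delta(1+|z|^2)^{-\kappa/2},\qquad z\in\C^n,
\]
for some $\delta>0$ and some integer $\kappa\ge0$. Suppose again that $\|A_i\|\le1$. Apply Theorem~\ref{th:division} with $k=\rho+\lceil\kappa\theta\rceil$, $P=z_0^k$ and $w_i=(d_i+\kappa)/k$; this is allowed because $\Theta_j$ is subadditive. We obtain a solution of \eqref{eq:bezout} with $\deg R_j\le k-d_j$ and $\|R_j\|\le C\delta^{-\theta_j}$. Thus $\kappa$ affects the degrees and the constant, but not the exponent of $\delta$.

\subsection{A related result on multiplier ideals}
Let $I\ne0$ be generated by polynomials of degree at most $d$, and let $c\ge1/d$ be rational. Then the multiplier ideal $\mathcal J(I^c)$ has projective dimension at most $cd-1$, regardless of the number of variables and generators. Indeed, take $Y$ and $D$ as in Section~\ref{se:BS}, with all $d_i=d$, so that $dH-D$ is semiample. Local vanishing \cite[Section 9.4]{Laz} and duality give, on $\C^n$,
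\[
\mathcal{E}xt^p(\mathcal J(I^c),\OO)\cong R^p\pi_*\OO_Y(\lfloor cD\rfloor).
\]
By Lemma~\ref{le:vanishing}(ii), this vanishes for $p>cd-1$. In particular, the components of the zero set of $\mathcal J(I^c)$ have codimension at most $cd$. For forms of degree $d$ and $c$ equal to the log canonical threshold, this last statement is the estimate of \cite{dFEM} mentioned in the introduction.

\subsection{Varying the degrees}
Our method finds the exponents of $\delta$ exactly, but it does not show how the constants grow with $n$ and the degrees. It also relies on vanishing theorems in characteristic zero.

\subsection*{Open problems} Find an explicit constant in Theorem~\ref{th:main}. Does the inclusion $\overline{I^{\lfloor\sigma\rfloor+\ell}}\subset I^\ell$ hold over every field?

\end{document}
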